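\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}

\title[A Barrier Proof of Regularity near Singular Minimizing Cones]{A Barrier Proof of Regularity near Singular Minimizing Cones for the One-Phase Free Boundary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeong \cite{J26} recently proved an $\epsilon$-regularity theorem for non-degenerate weak solutions of the one-phase problem near a strongly integrable minimizing cone with an isolated singularity: after a small rigid motion, the free boundary is a small graph over that of a leaf of the De Silva--Jerison--Shahgholian foliation. We give a short direct proof. The solution is trapped between two leaves, and the gap between them is halved from one scale to the next. Besides the foliation, we use only the Alt--Caffarelli theorem on flat free boundaries and classical linear theory. In particular, we do not need the decay and Liouville theorems of Engelstein, Restrepo, and Zhao \cite{ERZ25} on which the original proof rests.
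\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The one-phase free boundary problem asks for a function $u\geq 0$ on an open subset of $\R^d$ such that
\[
\Delta u=0 \quad\text{in } \{u>0\},\qquad |\nabla u|=1\quad\text{on } F(u):=\partial\{u>0\}.
\]
These are the Euler--Lagrange equations of the energy $\int |\nabla u|^2+\chi_{\{u>0\}}$. Alt and Caffarelli \cite{AC81} showed that the free boundary of a weak solution is smooth wherever it is sufficiently flat. Every nonzero minimizing cone, that is, one-homogeneous global minimizer, is flat when $d\leq 4$ \cite{CJK04,JS15}. For $d=7$, De Silva and Jerison \cite{DSJ09} found one with an isolated singularity. Such examples raise the following question.

\begin{question}\label{question}
Which shapes can the free boundary take when a weak solution is close to a minimizing cone $U$ with $\mathrm{Sing}(U)=\{0\}$?
\end{question}

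The free boundary may be smooth, because $U$ belongs to a foliation whose other leaves have no singularities. We use the foliation in the following form; see \cite[Theorem 1.1 and Lemma 3.1]{DSJS22}, and also \cite{EdSV22}.

\begin{theorem}[\cite{DSJS22}]\label{foliation}
Let $U$ be a minimizing cone with $\mathrm{Sing}(U)=\{0\}$. There are global minimizers $\underline U\leq U\leq\overline U$, with analytic free boundaries at distance $1$ from the origin, such that the leaves
\[
U_t(x):=t\,\overline U(x/t)\quad (t>0),\qquad U_0:=U,\qquad U_t(x):=|t|\,\underline U(x/|t|)\quad (t<0)
\]
are continuous in $(t,x)$ and satisfy $U_s<U_t$ on $\overline{\{U_s>0\}}$ whenever $s<t$.
\end{theorem}

Uniqueness of the blow-up at an isolated singularity was proved for minimizers by Engelstein, Spolaor, and Velichkov \cite{ESV20}. It was proved for weak solutions and integrable cones by Engelstein, Restrepo, and Zhao \cite{ERZ25}, and for stationary solutions by Carducci and Velichkov \cite{CV26}. The paper \cite{ERZ25} also introduces strongly integrable cones, shows that the De Silva--Jerison cone is one, and proves a Liouville theorem for global solutions asymptotic to them. Building on that work, Jeong \cite{J26} answered Question \ref{question} for strongly integrable cones.

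\subsection{Main result}
For $(a,t,q)\in\R^d\times\R\times SO(d)$, set $F^*_{a,t,q}:=a+q(F(U_t)\setminus\{0\})$. Given a function $\xi$ on a hypersurface $S$ with unit normal $\nu$, write $G_S(\xi):=\{x+\xi(x)\nu(x):x\in S\}$. Weak solutions and strong integrability are recalled in Section \ref{prelim}. We give a new proof of Jeong's theorem.

\begin{theorem}[{\cite[Theorem 1.5]{J26}}]\label{main}
Fix a strongly integrable minimizing cone $U$ with $\mathrm{Sing}(U)=\{0\}$ and constants $0<c_1\leq c_2$, $c_3>0$. To each $\epsilon>0$ corresponds $\delta=\delta(\epsilon,c_1,c_2,c_3,U)>0$ with the following property. If $u$ is a $(c_1,c_2,c_3)$-non-degenerate weak solution in $B_3$ and $\|u-U\|_{L^2(B_2)}<\delta$, then one can find $(a,t,q)$ with $|a|+|t|+|\Id-q|\leq\epsilon$, and a $C^2$ function $\xi$ on $S:=F^*_{a,t,q}\cap B_{1/2}(a)$, such that
\[
F(u)\cap B_{1/4}(a)=\overline{G_S(\xi)}\cap B_{1/4}(a),\qquad
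|x-a|^{-1}|\xi|+|\nabla\xi|+|x-a||\nabla^2\xi|\leq\epsilon\quad\text{on } S.
\]
\end{theorem}

The proof in \cite{J26} follows Edelen \cite{E24}. It selects a scale with the Weiss monotonicity formula \cite{W98}, blows up using the compactness theory of \cite{KW25}, and blows down again. It then identifies the limits by a graphical stability theorem for cones and by the decay, isolation, and Liouville theorems of \cite{ERZ25}. We use none of these ingredients. For the solutions of Theorem \ref{main}, the Liouville theorem becomes a consequence (Corollary \ref{liouville}).

\subsection{Outline of the proof}
We let the leaves play the role that parallel planes play in De Silva's improvement of flatness \cite{DS11}. Suppose that $U_s\leq u\leq U_t$ in $B_1$ with $s,t$ small, and measure the gap by $\omega=U_t(e)-U_s(e)$ at a fixed point $e$. Choose an intermediate leaf $U_m$ that agrees with $u$ at a point near the origin. As $s,t\to0$, the quotient $(u-U_m)/\omega$ converges to a Jacobi field $w$.

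The trapping excludes the most singular modes of $w$. The comparison principle forces $w$ to vanish somewhere on every sphere, and this excludes the first mode. By strong integrability, what remains is an infinitesimal rigid motion plus a term that decays faster than linearly. After a rigid motion, $u$ therefore lies between two closer leaves on a small sphere, and by comparison also inside it. We iterate until the leaves separate from the cone, if they ever do.

The closest earlier argument is that of Edelen and Spolaor \cite{ES23} for minimal surfaces. They treat the foliation as a direction of integrability, prove decay of an $L^2$ excess by trapping, and recover the Liouville theorem of Simon and Solomon \cite{SS86}. An $L^\infty$ distance defined by leaves was used by Sz\'ekelyhidi \cite{Sz20}. Our choices of $\omega$ and $U_m$ make a non-concentration estimate unnecessary, and they require no asymptotic expansion of the leaves.

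\subsection{AI Disclosure}
This paper was written by an AI system.

\section{Preliminaries}\label{prelim}

Throughout, $U$ is as in Theorem \ref{main}. We write $\Omega:=\{U>0\}$ and $\Omega^*:=\overline\Omega\setminus\{0\}$. The cone $\Omega$ is connected \cite{CJK04}, and $d\geq3$.

\subsection{Non-degenerate weak solutions}

\begin{definition}
A \emph{$(c_1,c_2,c_3)$-non-degenerate weak solution} in an open set $D$ is a nonnegative function $u\in C(D)\cap H^1_{\mathrm{loc}}(D)$ with the following properties. It is harmonic in $\{u>0\}$, this set has locally finite perimeter, and $\Delta u=\mathcal H^{d-1}|_{\partial^*\{u>0\}}$ in distributions. Moreover, whenever $x\in F(u)$ and $B_r(x)\Subset D$,
\begin{gather}
c_1r\leq\frac1{\mathcal H^{d-1}(\partial B_r)}\int_{\partial B_r(x)}u\leq c_2r,\label{nondeg}\\
|\{u=0\}\cap B_r(x)|\geq c_3|B_r|.\label{density}
\end{gather}
\end{definition}

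We fix $c_1,c_2,c_3$ and say simply \emph{solution}. Minimizers are solutions with dimensional constants \cite{AC81}, so after relaxing $c_1,c_2,c_3$ we may assume that the leaves are solutions. The class is invariant under rigid motions and under $u\mapsto u(r\,\cdot)/r$, which takes $U_t$ to $U_{t/r}$. By \eqref{nondeg} and the gradient estimate for harmonic functions, solutions that are bounded in $L^2$ are locally uniformly Lipschitz \cite[Theorem 4.3]{AC81}.

A point of $F(u)$ is \emph{regular} if, near it, $\{u>0\}$ is one side of a smooth hypersurface, $u$ is smooth up to this hypersurface, and $|\nabla u|=1$ on it. We need two classical results.

\begin{theorem}[{\cite[Theorem 8.1]{AC81}, \cite{KN77}}]\label{flat}
There are $\sigma,\rho\in(0,1)$, depending only on $d,c_1,c_2$, with the following property. Let $u$ be a solution in $B_1$ with $0\in F(u)$ and $u=0$ in $B_1\cap\{x_d<-\sigma\}$. Then in $B_\rho$ the set $\{u>0\}$ is the region above a smooth graph, and all free boundary points are regular. There, each derivative of the graph function and of $u|_{\{u>0\}}$ is bounded in terms of its order and $d,c_1,c_2$.
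\end{theorem}

\begin{lemma}[{\cite[Lemma 11.17]{CS05}}]\label{expansion}
Let $v\geq0$ be Lipschitz near $0$ and harmonic in $\{v>0\}$, with $v(0)=0$. Let $B=B_r(re_d)$ for some small $r>0$.
\begin{enumerate}
\item If $v>0$ in $B$, then $v=\alpha x_d+o(|x|)$ in $\{x_d\geq0\}$ for some $\alpha>0$.
\item If $v=0$ in $B$, then $v=\beta x_d^-+o(|x|)$ for some $\beta\geq0$.
\end{enumerate}
\end{lemma}

\subsection{Convergence of solutions}

\begin{lemma}\label{convergence}
Let $u_k$ be solutions in a ball $D$ that converge in $L^2_{\mathrm{loc}}(D)$ to a continuous function $V\not\equiv0$. Assume that $\{V>0\}$ is a smooth domain in $D$ away from at most one point. Then the convergence is locally uniform, and:
\begin{enumerate}
\item if $x_k\in\overline{\{u_k>0\}}$ and $x_k\to x\in D$, then $x\in\overline{\{V>0\}}$;
\item near each smooth point of $F(V)$, the points of $F(u_k)$ are regular for large $k$, the domains $\{u_k>0\}$ converge smoothly to $\{V>0\}$, and $u_k\to V$ smoothly up to the boundary.
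\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz bound gives locally uniform convergence. Suppose that $x$ in (1) lies in a component $Z$ of $D\setminus\overline{\{V>0\}}$. By \eqref{nondeg}, $F(u_k)$ eventually avoids each compact subset of $Z$. Since $Z$ is connected, $u_k$ is then eventually positive on each such subset. Take a smooth point $z\in\partial Z\cap D$ and a small $r>0$. Then $|\{u_k=0\}\cap B_{2r}(z)|\to0$, so by \eqref{density} the function $u_k$ is harmonic in $B_r(z)$ for large $k$. Hence so is $V\geq0$, which is impossible because $z\in F(V)$.

For (2), let $z$ be a smooth point of $F(V)$. By (1) there are $z_k\in F(u_k)$ with $z_k\to z$. Again by (1), Theorem \ref{flat} applies, up to a rotation, to $u_k(z_k+r\,\cdot)/r$ when $r$ is small and fixed and $k$ is large. The Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\subsection{Jacobi fields}
On $\partial\Omega\setminus\{0\}$, let $\nu=\nabla U$ be the inner normal and let $H=-\partial_{\nu\nu}U>0$ be the mean curvature. A \emph{Jacobi field in $B_R$} is a function $w\in C^2(\Omega^*\cap B_R)$ such that
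\[
\Delta w=0\quad\text{in }\Omega\cap B_R,\qquad \partial_\nu w+Hw=0\quad\text{on }\partial\Omega\cap B_R\setminus\{0\}.
\]

We use the standard estimates for oblique derivative problems; see \cite{L87} and \cite[Section 6.7]{GT01}. Let $w$ be harmonic and satisfy $Y\cdot\nabla w=bw$ on a smooth portion of the boundary, where $Y,b$ are smooth and $Y\cdot\nu\geq c>0$. Then, locally and up to that portion, the $C^3$ norm of $w$ is controlled by its $L^2$ norm on a larger set, and Harnack's inequality holds if $w\geq0$. The constants depend only on $c$ and on smooth bounds for the data.

Fix a point $e\in\Omega$ with $\underline U(e)>0$. By Harnack's inequality, there is $c_0=c_0(U)>0$ such that every nonnegative Jacobi field $h$ in $\R^d$ satisfies
\begin{equation}\label{harnack}
c_0\,h(e)\leq h\leq c_0^{-1}h(e)\quad\text{on }\Omega^*\cap\overline B_1\setminus B_{1/2}.
\end{equation}

Let $\Sigma:=\Omega\cap\mathbb S^{d-1}$. Let $\varphi_j$ be an orthonormal basis of eigenfunctions of $-\Delta_\Sigma$ under the condition $\partial_\nu\varphi+H\varphi=0$, with eigenvalues $\lambda_1<\lambda_2\leq\cdots$. We have $\varphi_1>0$ on $\overline\Sigma$, and $\lambda_1<0$ because $H>0$. Strong integrability \cite[Definition 2.5]{ERZ25} requires the rest of the spectrum up to $d-1$ to come from rigid motions. We use it only in the following form.
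\begin{quote}
(SI) If $j\geq2$ and $\lambda_j\leq d-1$, then either $\lambda_j=0$ and $\varphi_j=a\cdot\nabla U$ for a vector $a$, or $\lambda_j=d-1$ and $\varphi_j=Ax\cdot\nabla U$ for a skew-symmetric matrix $A$.
\end{quote}

\begin{lemma}\label{jacobi}
There are $\kappa,C_0>0$, depending only on $U$, with the following property. Let $h$ be a positive Jacobi field in $\R^d$ with $h(e)=1$. Let $w$ be a Jacobi field in $B_1$ such that $|w|\leq h$ and $w$ has a zero on $\Omega^*\cap\partial B_r$ for every $r\in(0,1)$. Then there are a vector $a$ and a skew-symmetric matrix $A$, with $|a|+|A|\leq C_0$, such that
\[
|w(x)-(a+Ax)\cdot\nabla U(x)|\leq C_0|x|^{1+\kappa}\quad\text{in }\Omega^*\cap B_{1/2}.
\]
\end{lemma}

\begin{proof}
The coefficients $w_j(r):=\int_\Sigma w(r\,\cdot)\varphi_j$, and likewise those of $h$, solve
\[
r^2f''+(d-1)rf'=\lambda_jf.
\]
The exponents of this equation are the roots of $\gamma(\gamma+d-2)=\lambda_j$. For $j=1$ both roots have real part in $(2-d,0)$. Thus, as $r\to0$, every solution is $o(r^{2-d})$, and every nonzero solution is unbounded. For $j\geq2$ we have $\lambda_j\geq0$ by (SI), so the roots are $\gamma_j\geq0$ and $2-d-\gamma_j$. Since $|w_j|\leq C_jh_1=o(r^{2-d})$, it follows that $w_j=\alpha_jr^{\gamma_j}$. Parseval's identity on $\partial B_{3/4}$ and \eqref{harnack} give
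\[
\sum_{j\geq2}\alpha_j^2(3/4)^{2\gamma_j}\leq C(U).
\]

By (SI), the terms with $j\geq2$ and $\gamma_j\leq1$ add up to $(a+Ax)\cdot\nabla U$, where $|a|+|A|\leq C(U)$. Let $1+\kappa$ be the least $\gamma_j$ that exceeds $1$. The Jacobi field
\[
w^\sharp:=w-w_1(|x|)\,\varphi_1(x/|x|)-(a+Ax)\cdot\nabla U
\]
satisfies $\|w^\sharp(r\,\cdot)\|_{L^2(\Sigma)}\leq C(U)r^{1+\kappa}$ for $r\leq3/4$. Hence $|w^\sharp|\leq C(U)|x|^{1+\kappa}$ in $\Omega^*\cap B_{1/2}$. Evaluating at a zero of $w$ on each sphere shows that $w_1$ is bounded near $0$. Therefore $w_1\equiv0$.
\end{proof}

\section{Comparison and linearization}

We write $v\prec v'$ on a set $K$ if $v<v'$ at every point of $K\cap\overline{\{v>0\}}$. Thus $U_s\prec U_t$ on $\R^d$ when $s<t$.

The first lemma is a form of the fact that weak solutions satisfying \eqref{density} are viscosity solutions; compare \cite{DPRO26}.

\begin{lemma}\label{contact}
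Let $v\leq v'$ be solutions near a point $x_0\in F(v)\cap F(v')$. If $x_0$ is regular for one of them, then it is regular for both.
\end{lemma}

\begin{proof}
Take $x_0=0$, with inner normal $e_d$. If $0$ is regular for $v'$, then Theorem \ref{flat} applies to $v$ at a small scale.

Suppose that $0$ is regular for $v$, and let $v_0$ be a blow-up of $v'$ at $0$. It is Lipschitz and harmonic where positive. By \eqref{density} and uniform convergence, $|\{v_0=0\}\cap B_r|\geq c_3|B_r|$ for all $r$. Lemma \ref{expansion}(1), applied to $v'$, gives $v_0=\alpha x_d$ in $\{x_d\geq0\}$ with $\alpha>0$. Lemma \ref{expansion}(2), applied to $v_0-\alpha x_d^+$, then gives
\[
v_0=\alpha x_d^++\beta x_d^-+o(|x|).
\]
The density bound forces $\beta=0$. By a diagonal argument, $\alpha x_d^+$ is itself a blow-up of $v'$. So $0$ is regular for $v'$ by Lemma \ref{convergence}(2).
\end{proof}

Next we slide the leaves. To pass through the vertex of the cone we use small translations, as in \cite[Lemma 2.6]{DSJS22}.

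\begin{lemma}\label{comparison}
Let $B$ be any ball and let $u$ be a solution in a neighborhood of $\overline B$. If $u\prec U_t$ on $\partial B$, then $u\prec U_t$ on $\overline B$. If $U_t\prec u$ on $\partial B$, then $U_t\prec u$ on $\overline B$.
\end{lemma}

\begin{proof}
Note that $U_s\to\infty$ uniformly on $\overline B$ as $s\to\infty$, and that $U_s=0$ in $B_{|s|}$ for $s<0$. Hence
\[
\{s:u\prec U_s\text{ on }\overline B\}\quad\text{and}\quad\{s:U_s\prec u\text{ on }\overline B\}
\]
are intervals, unbounded above and below respectively. They are open, by continuity and by Lemma \ref{convergence}(1) applied to the leaves.

Suppose that one of the two assertions fails, and let $\tau$ be the finite endpoint of the corresponding interval. Put $(v,v')=(u,U_\tau)$ in the first case and $(v,v')=(U_\tau,u)$ in the second. Then $v\leq v'$ in $B$, $v\prec v'$ on $\partial B$, and $v(x_0)=v'(x_0)$ for some $x_0\in B\cap\overline{\{v>0\}}$.

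We claim that $\tau=0$ and $x_0=0$. Suppose not. If $v(x_0)=0$, then $x_0$ is regular for both functions by Lemma \ref{contact}. So $\nabla v(x_0)=\nabla v'(x_0)$, and Hopf's lemma gives $v=v'$ in $\{v>0\}$ near $x_0$. In all cases, then, $v=v'$ at some point of $\{v>0\}\cap B$, and hence on a whole component $E$ of this set. Since $v\prec v'$ on $\partial B$, we have $E\Subset B$. Thus $v$ is positive and harmonic in $E$ and vanishes on $\partial E$, which is absurd. The claim follows.

In particular, for every ball and every solution, a strict inequality between $u$ and $U$ on the boundary implies the corresponding weak inequality inside.

It remains to exclude $\tau=0$, $x_0=0$. The strict inequality on $\partial B$ persists when $U$ is replaced by $U(\cdot+z)$ with $z$ small. By the preceding paragraph, $u\leq U(\cdot+z)$ in $B$ in the first case, and $U(\cdot+z)\leq u$ in $B$ in the second. In the first case, a choice of $z\notin\overline\Omega$ shows that $u$ vanishes near $0$. In the second, a choice of $z\in\Omega$ shows that $u(0)>0$. Both contradict the properties of $x_0$.
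\end{proof}

To subtract solutions with different positivity sets, we extend each solution $v$ across its free boundary by
\[
\hat v:=v-\dist(\,\cdot\,,\{v>0\}).
\]
This function is $C^1$ near regular points, since $|\nabla v|=1$ there. We write $f_k\rightrightarrows f$ in $B_R$ if $f_k(x_k)\to f(x)$ whenever $x_k\to x\in\Omega^*\cap B_R$. The points $x_k$ need not lie in $\Omega^*$.

Let $v_k,v_k'$ be solutions converging to $U$ in $B_R$. Lemma \ref{convergence}(2) gives $\nabla\hat v_k\rightrightarrows\nabla U$. Also, for $\omega_k>0$ and $0<r<R$,
\begin{equation}\label{order}
\frac{\hat v'_k-\hat v_k}{\omega_k}\rightrightarrows w\ \text{ and }\ w>0\text{ on }\Omega^*\cap\partial B_r
\quad\Longrightarrow\quad v_k\prec v_k'\text{ on }\partial B_r\text{ for large }k.
\end{equation}
Indeed, otherwise we have $\hat v_k'(x_k)\leq v_k'(x_k)\leq v_k(x_k)=\hat v_k(x_k)$ at points $x_k\in\partial B_r\cap\overline{\{v_k>0\}}$ along a subsequence. These points accumulate in $\Omega^*$ by Lemma \ref{convergence}(1), and $w\leq0$ at the limit.

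We only need to linearize ordered pairs of solutions. For minimizers this was done in \cite{DSJS22,EdSV22}.

\begin{lemma}\label{linearization}
Let $v_k\leq v'_k$ be solutions converging to $U$ in $B_R$, where $R\leq\infty$, and let $0<\omega_k\to0$. Suppose that $(v_k'-v_k)(p)=O(\omega_k)$ at some $p\in\Omega\cap B_R$. Then, along a subsequence, $(\hat v_k'-\hat v_k)/\omega_k\rightrightarrows w$ for a nonnegative Jacobi field $w$ in $B_R$.
\end{lemma}

\begin{proof}
We work on compact subsets of $B_R\setminus\{0\}$, where Lemma \ref{convergence}(2) applies. The function
\[
b_k:=\frac{|\nabla v_k'|^2-1}{v_k'}
\]
is smooth on $\overline{\{v_k'>0\}}$, because its numerator vanishes on $F(v_k')$. It converges smoothly to $(|\nabla U|^2-1)/U$, which equals $-2H$ on $\partial\Omega$. The function $w_k:=(v_k'-v_k)/\omega_k$ is nonnegative and harmonic in $\{v_k>0\}$. On $F(v_k)$ we have $v_k=0$ and $|\nabla v_k|=1$, so that
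\[
\nabla(v_k'+v_k)\cdot\nabla w_k=\frac{|\nabla v_k'|^2-1}{\omega_k}=b_kw_k\quad\text{on }F(v_k).
\]
Here $\nabla(v_k'+v_k)\to2\nu$. By the Harnack and Schauder estimates, a subsequence of $w_k$ converges in $C^2$, up to the boundary, to a Jacobi field $w\geq0$. This settles the case of points $x_k\in\overline{\{v_k>0\}}$.

Now let $x_k\to x\in\partial\Omega\setminus\{0\}$ with $v_k(x_k)=0$. Let $d_k$ be the signed distance to $F(v_k')$, positive in $\{v_k'>0\}$. It is smooth in a fixed neighborhood of $x$. At points tending to $x$ we have $\hat v_k'=(1+o(1))d_k$, and $\hat v_k'=d_k$ where $d_k\leq0$. Consequently $d_k=\omega_k(w(x)+o(1))$ at any points of $F(v_k)$ that tend to $x$.

Let $y_k$ be the point of $F(v_k)$ nearest to $x_k$. Let $z_k$ be the first point at which the ray from $x_k$ in the direction $\nabla d_k(x_k)$ meets $F(v_k)$. Both points tend to $x$. Since $d_k$ is $1$-Lipschitz and grows at unit rate along the ray,
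\[
d_k(y_k)\leq d_k(x_k)+|x_k-y_k|\leq d_k(x_k)+|x_k-z_k|=d_k(z_k).
\]
As $\hat v_k(x_k)=-|x_k-y_k|$, we obtain $d_k(x_k)-\hat v_k(x_k)=\omega_k(w(x)+o(1))$. In particular $d_k(x_k)\leq C\omega_k$, so $\hat v_k'(x_k)=d_k(x_k)+o(\omega_k)$. The lemma follows.
\end{proof}

\section{Non-degenerate weak solutions between two leaves}

The function $t\mapsto U_t(e)$ is continuous and strictly increasing on $[-1,1]$. For $-1\leq s<t\leq1$, we define the gap between two leaves by
\[
\omega(s,t):=U_t(e)-U_s(e).
\]
Fix $\theta\in(0,1/4]$ with $C_0\theta^\kappa<c_0/4$, where the constants come from \eqref{harnack} and Lemma \ref{jacobi}. The next lemma is the improvement of flatness.

\begin{lemma}\label{improvement}
There is $\eta=\eta(U,c_1,c_2,c_3)\in(0,1)$ with the following property. Let $u$ be a solution in $B_1$ with
\[
U_s\leq u\leq U_t\quad\text{in }B_1,\qquad -\eta\leq s<t\leq\eta.
\]
Then there are $a'\in B_{1/2}$, $q'\in SO(d)$, and $-1\leq s'<t'\leq1$ such that
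\[
U_{s'}(x)\leq\theta^{-1}u(a'+\theta q'x)\leq U_{t'}(x)\quad\text{in }B_1,\qquad\omega(s',t')=\tfrac12\omega(s,t).
\]
Moreover, $|a'|+|q'-\Id|\leq C_0\,\omega(s,t)$, and $[\theta s',\theta t']$ meets $[s,t]$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for a sequence $u_k,s_k,t_k$ with $s_k,t_k\to0$. Then $u_k\to U$ in $B_1$ and $\omega_k:=\omega(s_k,t_k)\to0$. Choose $p_k\to0$ with $u_k(p_k)>0$, and then $m_k\in[s_k,t_k]$ with
\begin{equation}\label{touch}
U_{m_k}(p_k)=u_k(p_k)>0.
\end{equation}
We pass to subsequences freely. Lemma \ref{linearization} gives $(\hat U_{t_k}-\hat U_{s_k})/\omega_k\rightrightarrows h$, where $h$ is a positive Jacobi field in $\R^d$ with $h(e)=1$. The same lemma applies in $B_1$ to the pairs $U_{s_k}\leq u_k$ and $U_{s_k}\leq U_{m_k}$, and both limits lie between $0$ and $h$. Subtracting, we get a Jacobi field $w$ in $B_1$ with
\[
\frac{\hat u_k-\hat U_{m_k}}{\omega_k}\rightrightarrows w,\qquad |w|\leq h.
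\]

Suppose that $w>0$ on $\Omega^*\cap\partial B_r$ for some $r\in(0,1)$. Then \eqref{order} and Lemma \ref{comparison} give $U_{m_k}\prec u_k$ on $\overline B_r$ for large $k$, which contradicts \eqref{touch}. In the same way, $w<0$ is impossible there. So $w$ has a zero on every sphere, and Lemma \ref{jacobi} provides $a$ and $A$. Set
\[
u_k'(x):=\theta^{-1}u_k\bigl(-\omega_ka+\theta\exp(-\omega_kA)x\bigr).
\]
These are solutions in $B_2$ that converge to $U$. Since $\nabla\hat u_k\rightrightarrows\nabla U$, the mean value theorem gives
\[
\frac{\hat u_k'-\hat U_{m_k/\theta}}{\omega_k}\rightrightarrows w',\qquad
w'(x):=\theta^{-1}\bigl[w(\theta x)-(a+\theta Ax)\cdot\nabla U(\theta x)\bigr].
\]
On $\Omega^*\cap\partial B_1$ we have $|w'|\leq C_0\theta^\kappa<c_0/4$.

For large $k$, define $s_k'<m_k/\theta<t_k'$ by
\[
\omega(s_k',m_k/\theta)=\omega(m_k/\theta,t_k')=\omega_k/4.
\]
Then $s_k',t_k'\to0$. By Lemma \ref{linearization} and \eqref{harnack},
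\[
\frac{\hat U_{t_k'}-\hat U_{m_k/\theta}}{\omega_k}\rightrightarrows h_+,\qquad
\frac{\hat U_{m_k/\theta}-\hat U_{s_k'}}{\omega_k}\rightrightarrows h_-,\qquad
h_\pm\geq c_0/4\quad\text{on }\Omega^*\cap\partial B_1.
\]
Thus $h_+-w'$ and $h_-+w'$ are positive on $\Omega^*\cap\partial B_1$. By \eqref{order}, $U_{s_k'}\prec u_k'\prec U_{t_k'}$ on $\partial B_1$ for large $k$. By Lemma \ref{comparison}, the same holds on $\overline B_1$. Hence the conclusion holds for $u_k$ with $a'=-\omega_ka$ and $q'=\exp(-\omega_kA)$, a contradiction.
\end{proof}

Iteration produces a single leaf that approximates $u$ at all scales.

\begin{lemma}\label{allscales}
For every $\epsilon>0$ there is $\delta=\delta(\epsilon,c_1,c_2,c_3,U)>0$ with the following property. If $u$ is a solution in $B_2$ with $\|u-U\|_{L^2(B_2)}<\delta$, then there is $(a,t,q)$ with $|a|+|t|+|q-\Id|\leq\epsilon$ and
\[
|u(a+qx)-U_t(x)|\leq\epsilon(|x|+|t|)\quad\text{in }B_{7/8}.
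\]
\end{lemma}

\begin{proof}
Let $\tau\in(0,\eta)$. Since $U_{-\tau}\prec U\prec U_\tau$, Lemma \ref{convergence} gives $U_{-\tau}\leq u\leq U_\tau$ in $B_1$ when $\delta$ is small. Below, $o(1)$ denotes a quantity that tends to zero as $\tau\to0$, uniformly in $u$ and $j$.

Start from $(a_0,q_0,s_0,t_0)=(0,\Id,-\tau,\tau)$ and apply Lemma \ref{improvement} repeatedly. We obtain
\begin{equation}\label{trap}
U_{s_j}(x)\leq\theta^{-j}u(a_j+\theta^jq_jx)\leq U_{t_j}(x)\quad\text{in }B_1,\qquad\omega(s_j,t_j)=2^{-j}\omega(-\tau,\tau),
\end{equation}
where $a_{j+1}=a_j+\theta^jq_ja'$ and $q_{j+1}=q_jq'$. We stop at the first index $n$ with $[s_n,t_n]\not\subset[-\eta,\eta]$, and put $n=\infty$ if there is none.

The inverse of $t\mapsto U_t(e)$ is uniformly continuous, so $t_j-s_j=o(1)$. Together with the last sentence of Lemma \ref{improvement}, this gives, for $j<n$,
\[
|a_{j+1}-a_j|+|\theta^{j+1}t_{j+1}-\theta^jt_j|\leq o(1)\theta^j,\qquad|q_{j+1}-q_j|\leq o(1)2^{-j}.
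\]
Let $(a,t,q):=(a_n,\theta^nt_n,q_n)$, understood as a limit if $n=\infty$. Summing, we find for every finite $j\leq n$ that
\[
\theta^{-j}|a-a_j|+|\theta^{-j}t-t_j|+|q-q_j|=o(1).
\]
The case $j=0$ gives $|a|+|t|+|q-\Id|=o(1)$. For general $j$, combine this estimate with \eqref{trap} and the uniform continuity of the leaves on $[-2,2]\times\overline B_1$. This yields $\theta^{-j}u(a+\theta^jqx)=U_{t/\theta^j}(x)+o(1)$ in $B_{7/8}$, that is,
\[
|u(a+qx)-U_t(x)|\leq o(1)\theta^j\quad\text{for }|x|<\tfrac78\theta^j.
\]

Given $0<|x|<7/8$, take the largest $j\leq n$ with $|x|<\frac78\theta^j$. If $j<n$, then $\theta^j\leq2|x|/\theta$. If $j=n$, then $|t_n|\geq\eta/2$ for small $\tau$, so $\theta^j\leq2|t|/\eta$. In both cases the desired bound holds once $\tau$ is small. It extends to $x=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_k$ be solutions converging to $U$ in $L^2(B_2)$. It is enough to prove the conclusion for large $k$. By Lemma \ref{allscales}, after composing with rigid motions that tend to the identity, we may assume that
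\[
|u_k-U_{t_k}|\leq o(1)(|x|+|t_k|)\quad\text{in }B_{7/8},\qquad t_k\to0.
\]
Put $S_k:=F(U_{t_k})\setminus\{0\}$.

Take any points $x_k\in B_{1/2}\cap(S_k\cup F(u_k))$ with $r_k:=|x_k|+|t_k|>0$. Along a subsequence, $(x_k,t_k)/r_k\to(y,\tau)$ with $|y|+|\tau|=1$. Both $u_k(r_k\,\cdot)/r_k$ and $U_{t_k}(r_k\,\cdot)/r_k$ converge to $U_\tau$ in $B_{3/2}$. By Lemma \ref{convergence}(1), $y\in F(U_\tau)$, and this point is regular because $(y,\tau)\neq(0,0)$. By Lemma \ref{convergence}(2), both rescaled free boundaries converge smoothly to $F(U_\tau)$ near $y$. Scaling back, in a ball about $x_k$ of radius comparable to $r_k$, the set $F(u_k)$ is the normal graph over $S_k$ of a smooth function $\xi$ with
\begin{equation}\label{localgraph}
r_k^{-1}|\xi|+|\nabla\xi|+r_k|\nabla^2\xi|=o(1).
\end{equation}

For $x\in S_k\cap B_{1/2}$, let $\xi_k(x)$ be the number of least modulus with $x+\xi_k(x)\nu(x)\in F(u_k)$. The points $x_k$ above were arbitrary, and $|x|\geq|t_k|$ on $S_k$. Hence \eqref{localgraph} shows that, for large $k$, the function $\xi_k$ is well defined and smooth, with
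\[
|x|^{-1}|\xi_k|+|\nabla\xi_k|+|x||\nabla^2\xi_k|\leq\epsilon.
\]
It also shows that every point of $F(u_k)\cap B_{1/4}$ lies on the graph of $\xi_k$, except possibly the origin when $t_k=0$. In that case the origin lies in the closure of the graph. Conversely, the graph is contained in $F(u_k)$, which is closed. This proves the theorem.
\end{proof}

Finally, we recover the Liouville theorem \cite[Theorem 1.3]{ERZ25} for our class of solutions. The statement in \cite{ERZ25} does not assume \eqref{density}.

\begin{corollary}\label{liouville}
Let $u$ be a solution in $\R^d$ such that $u(R_k\,\cdot)/R_k\to U$ locally uniformly for some $R_k\to\infty$. Then $u$ is a translate of a leaf.
\end{corollary}

\begin{proof}
Lemma \ref{allscales}, rescaled, gives $q_k\to\Id$ and $r_k:=|a_k|+|t_k|=o(R_k)$ with
\[
|u(a_k+q_kx)-U_{t_k}(x)|\leq o(1)(|x|+|t_k|)\quad\text{in }B_{7R_k/8}.
\]
If $r_k$ has a bounded subsequence, we pass to the limit and are done. Otherwise, along a subsequence, $u(r_k\,\cdot)/r_k\to U_\tau(\cdot-y)$ with $|y|+|\tau|=1$. Since $F(u)\neq\emptyset$, the origin is a free boundary point of this limit, and it is regular. Lemma \ref{convergence}(2) gives $|\nabla^2u|\leq C/r_k$ in $\{u>0\}\cap B_{cr_k}$ for some $c,C>0$. So $\nabla^2u=0$ in $\{u>0\}$. Hence $\nabla^2U=0$ in $\Omega$, which is false because $U$ is singular.
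\end{proof}

\end{document}
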